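\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={425pt,650pt},centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\As}[1]{$(\mathcal A_{#1})$}

\begin{document}

\title[Nonconvex homogenization on perforated domains]{Optimal homogenization rates for nonconvex Hamilton--Jacobi equations on perforated domains with Dirichlet boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the homogenization error for Hamilton--Jacobi equations on periodically perforated domains with Dirichlet conditions depends on the failure of convexity. Let $\omega_2(\delta)$ be the largest violation of the convexity inequality between two momenta whose energies differ by at most $\delta$. For Lipschitz data and Hamiltonians locally Lipschitz in the momentum, the error at time $t$ is at most $C\inf_{0<\delta\le1}(\ep\delta^{-2}+t\omega_2(\delta))$. This contains the rate $\mathcal O(\ep)$ of Han and Tu for convex $H$ and gives $\mathcal O(\ep^{1/2})$ whenever some $e^{\kappa H}$ is convex. A companion estimate covers every continuous coercive $H$. Both estimates are attained for $n\ge3$, and their exponents are optimal for $n=2$. For a large class of nonconvex Hamiltonians, the Dirichlet condition restores the rate $\mathcal O(\ep)$ after a finite time.
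\end{abstract}

\maketitle

\section{Introduction}
Let $\Om\subsetneq\R^n$, $n\ge2$, be a connected open set with $C^1$ boundary such that $\Om+\Z^n=\Om$, and put $\Om_\ep=\ep\Om$. This paper concerns the viscosity solution $u^\ep$ of
\begin{equation}\label{eq:ep}
\left\{\begin{aligned}
u^\ep_t+H\left(\tfrac x\ep,Du^\ep\right)&=0&&\text{in }\Om_\ep\times(0,\infty),\\
u^\ep(x,t)&=b\left(x,\tfrac x\ep\right)&&\text{on }\partial\Om_\ep\times(0,\infty),\\
u^\ep(x,0)&=g(x)&&\text{on }\ol\Om_\ep .
\end{aligned}\right.
\end{equation}
Its limit as $\ep\to0$ is the solution $u$ of the obstacle problem (see \cite{HI,HT})
\begin{equation}\label{eq:lim}
\max\{u-\ol b,\ u_t+\ol H(Du)\}=0\quad\text{in }\R^n\times(0,\infty),\qquad u(\cdot,0)=g.
\end{equation}
Here $\ol b(x)=\min_{y\in\partial\Om}b(x,y)$, and $\ol H(p)$ is the only number for which the state-constraint problem
\begin{equation}\label{eq:cell}
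H(y,p+Dv)\le\ol H(p)\ \text{ in }\Om,\qquad H(y,p+Dv)\ge\ol H(p)\ \text{ on }\ol\Om
\end{equation}
has a periodic solution $v$, called a corrector. We write
\[
\err(\ep,t)=\|u^\ep(\cdot,t)-u(\cdot,t)\|_{L^\infty(\ol\Om_\ep)}.
\]
Han and Tu \cite[Theorem 1.1]{HT} proved that $\err(\ep,t)\le C\ep$ if $H$ is convex in $p$ and $g,b$ are bounded and Lipschitz. Our aim is an optimal estimate that does not require convexity and reduces to theirs when $H$ is convex.

\subsection{Relevant Literature}
Periodic homogenization of Hamilton--Jacobi equations goes back to \cite{LPV}, and the qualitative theory on perforated domains to \cite{HI,Al}.

For convex $H$ in the whole space, Tran and Yu \cite{TY} obtained the rate $\mathcal O(\ep)$ from a lemma of Burago \cite{Bu}, after partial results in \cite{MTY}. Their method was carried over to perforated domains with state-constraint \cite{HJMT}, Neumann \cite{MN} and Dirichlet \cite{HT} conditions, and to obstacle problems \cite{SY}. These extensions all rest on optimal control formulas, and hence on convexity.

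For nonconvex Lipschitz $H$ in the whole space, Capuzzo-Dolcetta and Ishii \cite{CI} proved the rate $\mathcal O(\ep^{1/3})$, and Cooperman \cite{Co} found examples with error at least $c\ep^{1/2}$. The preprint \cite{JSTY}, which we know through the account in \cite[Section 1.1]{LWZ}, gives the sharp rate $\ep^{1/2}$ for $n=1$. It also shows that $\ep^{1/3}$ is sharp for $n\ge3$, and sharp up to a logarithmic factor for $n=2$. We have found no rate for \eqref{eq:ep} with nonconvex $H$ in the literature, and no estimate in terms of a convexity defect, with or without holes.

\subsection{Settings}
The set $\Om$ is always as above, and we assume the following.
\begin{itemize}
\item[\As1] $H\in C(\R^n\times\R^n)$ is $\Z^n$-periodic in its first variable $y$.
\item[\As2] $H(y,p)\to\infty$ as $|p|\to\infty$, uniformly in $y$.
\item[\As3] $b\in C(\R^n\times\partial\Om)$ is $\Z^n$-periodic in $y$, and $|b(x,y)-b(x',y)|\le\beta(|x-x'|)$ for a nondecreasing modulus $\beta$.
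\item[\As4] $g\in\Lip(\R^n)$ and $g\le\ol b$.
\end{itemize}
Fix $E\ge1$ and $\rho>\Lip(g)$ such that
\begin{equation}\label{eq:Erho}
H\ge-E,\qquad H(y,p)\le E\ \text{ if }|p|\le\Lip(g),\qquad H(y,p)>E+1\ \text{ if }|p|\ge\rho .
\end{equation}
With maxima taken over $y\in\R^n$, $p,q\in\ol B_\rho$ and $\theta\in[0,1]$, define
\begin{align*}
\omega_1(\delta)&=\delta+\max_{|p-q|\le\delta}|H(y,p)-H(y,q)|,\\
\omega_2(\delta)&=\max_{|H(y,p)-H(y,q)|\le\delta}\big\{H(y,\theta p+(1-\theta)q)-\theta H(y,p)-(1-\theta)H(y,q)\big\}.
\end{align*}
We call $\omega_2$ the \emph{convexity defect}. Its definition constrains the energies of $p$ and $q$, and not their distance. On $\ol B_\rho$, the Hamiltonian is convex exactly when $\omega_2\equiv0$, and quasiconvex exactly when $\omega_2(0)=0$.

\subsection{Simplifications}\label{sec:simp}
The Dirichlet condition is understood in the generalized sense of \cite{Is}. By coercivity, this means that $u^\ep\le b(x,x/\ep)$ on $\partial\Om_\ep$, and that $u^\ep$ is a supersolution relative to $\ol\Om_\ep$ at boundary points where this inequality is strict. In particular, both $u^\ep$ and $u$ are supersolutions wherever they are smaller than $\ol b$.

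Any $x,y\in\Om$ are joined in $\Om$ by a polygonal line of length at most $C_\Om|x-y|$. For nearby points this holds because $\partial\Om$ is $C^1$, and the general case follows from connectedness and periodicity. The comparison principle gives the usual characterization (see \cite{CL,HI})
\begin{equation}\label{eq:char}
\ol H(p)=\min\{\mu:\ H(y,p+Dv)\le\mu\text{ in }\Om\text{ for some periodic Lipschitz }v\},
\end{equation}
with the inequality in the viscosity sense.

Perron's method and comparison give unique Lipschitz solutions of \eqref{eq:ep} and \eqref{eq:lim}. The standard arguments (see \cite{Is}, \cite[Section 1.3]{HT}, \cite[Section 2.1]{SY}) need neither convexity nor bounded data. Comparison with $g\pm Et$ and with time translates, followed by \eqref{eq:Erho} and \eqref{eq:char}, yields
\begin{equation}\label{eq:lip}
|u^\ep_t|,\ |u_t|\le E,\qquad \Lip(u^\ep(\cdot,t)),\ \Lip(u(\cdot,t))\le C_\Om\rho .
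\end{equation}

Let $\pi$ be the projection onto $\ol B_\rho$. Replacing $H$ by $H(y,\pi p)+|p-\pi p|$ changes neither $\min\{H,E+1\}$ nor, by \eqref{eq:char}, $\min\{\ol H,E+1\}$. By \eqref{eq:lip} it does not change $u^\ep$ or $u$. When proving upper bounds we may therefore assume that $\omega_1$ is a modulus of continuity of $H(y,\cdot)$, and hence of $\ol H$, on all of $\R^n$. Note that $\omega_1$ is subadditive.

\subsection{Main results}
\begin{thm}\label{thm:main}
Assume \As1--\As4, and let $\ep>0$, $t\ge0$ and $\delta\in(0,1]$.
\begin{itemize}
\item[(i)] With $C$ depending only on $n$, $\Om$, $\rho$ and $\max_{\R^n\times\ol B_\rho}|H|$,
\[
\err(\ep,t)\le C\Big(\frac\ep{\delta^2}+t\,\omega_1(\delta)\Big)+\beta(\sqrt n\,\ep).
\]
\item[(ii)] If $H(y,\cdot)$ is $\Lambda$-Lipschitz on $\ol B_\rho$ for all $y$, then, with $C$ depending also on $\Lambda$,
\[
\err(\ep,t)\le C\Big(\frac\ep{\delta^2}+t\,\omega_2(\delta)\Big)+\beta(\sqrt n\,\ep).
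\]
\end{itemize}
\end{thm}

A convex Hamiltonian satisfies the hypothesis of (ii) automatically. Optimizing in $\delta$ gives the following rates, of which (a) contains \cite[Theorem 1.1]{HT}.

\begin{cor}\label{cor}
Assume \As1--\As4, and let $b$ be Lipschitz in $x$.
\begin{itemize}
\item[(a)] If $H$ is convex in $p$, then $\err(\ep,t)\le C\ep$.
\item[(b)] If $H$ is as in Theorem \ref{thm:main}(ii) and $\omega_2(\delta)\le\kappa\delta^\gamma$ with $1\le\gamma\le2$, then, with $C$ independent of $\kappa$,
\[
\err(\ep,t)\le C\big(\ep+\ep^{\frac\gamma{2+\gamma}}(\kappa t)^{\frac2{2+\gamma}}\big).
\]
\item[(c)] If $H$ is $\gamma$-H\"older in $p\in\ol B_\rho$, uniformly in $y$, with $0<\gamma\le1$, then the same bound holds with $\kappa=1$.
\end{itemize}
\end{cor}

If $e^{\kappa H(y,\cdot)}$ is convex on $\ol B_\rho$ for all $y$, then Hoeffding's lemma gives $\omega_2(\delta)\le\kappa\delta^2/8$, and (b) reads
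\[
\err(\ep,t)\le C\big(\ep+\sqrt{\kappa\ep t}\,\big).
\]
Such a $\kappa>0$ exists for every $C^2$ Hamiltonian with $D^2_pH\,\xi\cdot\xi>0$ whenever $\xi\ne0$ and $D_pH\cdot\xi=0$. An example is $a(y)\log(1+|p|^2)-V(y)$ with $a>0$. The case $1<\gamma\le2$ of (b) applies to $H=\varphi(G)$ with $G$ convex in $p$, $\varphi\in C^{1,\gamma-1}$ and $\varphi'>0$.

When $\ol H(0)<0$, solutions with bounded data rise until they feel the boundary values. The convex rate then returns, even for Hamiltonians that are neither quasiconvex nor Lipschitz, under the following condition.
\begin{itemize}
\item[\As5] $H=\nu G_0$ on $\R^n\times\ol B_\rho$, where $G_0$ is continuous, periodic in $y$, and convex and uniformly Lipschitz in $p$, and where $\alpha\le\nu(y,p)\le1/\alpha$ for some $\alpha\in(0,1]$.
\end{itemize}

\begin{thm}\label{thm:large}
Assume \As1--\As5 and $\ol H(0)<0$, and let $g,b$ be bounded. There is $C=C(n,\Om,H,G_0,\alpha,\rho)$ such that
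\[
\err(\ep,t)\le C\ep+\beta(\sqrt n\,\ep)\qquad\text{for all }t\ge T_1:=C(\ep+\|g\|_\infty+\|b\|_\infty).
\]
Hence $t$ may be replaced by $\min\{t,T_1\}$ on the right-hand sides in Theorem \ref{thm:main}, after enlarging the constants.
\end{thm}

For optimality, let $m:(0,1]\to(0,\infty)$ be of one of two types:
\begin{itemize}
\item[(I)] $m(\delta)=\delta^\gamma$ with $0<\gamma<1$;
\item[(II)] $m$ is nondecreasing, $m(\delta)/\delta^2$ is nonincreasing, and $m(\delta)\le\delta$.
\end{itemize}
Put $\mathcal E(\ep,t)=\inf_{0<\delta\le1}(\ep\delta^{-2}+t\,m(\delta))$.

\begin{thm}\label{thm:opt}
Suppose that $\Om$ contains a hyperplane $\{y_n=\mathrm{const}\}$. There are $H$, $g$ and $b=g$ satisfying \As1--\As4 with the following properties. For type {\rm(I)}, $\omega_1\le Cm$. For type {\rm(II)}, $H$ is Lipschitz, quasiconvex in $p$, and $\omega_2\le m$. Moreover:
\begin{itemize}
\item[(i)] If $n\ge3$, then $\err(\ep,t)\ge c\,\mathcal E(\ep,t)$ for all $\ep,t>0$ with $\ep\le t\,m(1)$. For type {\rm(II)}, both $c>0$ and the constant in Theorem \ref{thm:main}(ii) are independent of $m$.
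\item[(ii)] If $n=2$ and $\varrho$ is a given positive function with $\varrho(\ep)\to0$ as $\ep\to0$, then $H$ can be chosen so that
\begin{equation}\label{eq:limsup}
\limsup_{\ep\to0}\frac{\err(\ep,1)}{\varrho(\ep)\,\mathcal E(\ep,1)}=\infty .
\end{equation}
\end{itemize}
Finally, for every $n\ge2$, \eqref{eq:limsup} holds with $m(\delta)=\delta$ for some locally Lipschitz Hamiltonian that is $C^\infty$ in $p$, with derivatives continuous in $(y,p)$.
\end{thm}

Thus every number in $(0,\frac12]$ is the optimal exponent for one of the classes in Corollary \ref{cor}. Neither quasiconvexity nor smoothness in $p$ improves the exponent $\frac13$ on its own. In particular, the constraint in the definition of $\omega_2$ cannot be replaced by $|p-q|\le\delta$. We do not determine the optimal rate for general Hamiltonians that are smooth in both variables.

Part (i) of Theorem \ref{thm:main} uses the balance of scales of \cite{CI}. The main work is in part (ii). Doubling the variables selects an energy level $\mu_0$. Up to a small error, $H$ has a convex majorant that touches it at this level. A sup-convolution in time, with a width that shrinks as time increases, turns subsolutions for $H$ into subsolutions for the majorant (Lemma \ref{lem:conv}). The convex theory can then be applied on a time interval of length about $\ep/\omega_2(\delta)$ at a cost $\mathcal O(\ep)$, whereas a single corrector serves only for a time of order $\ep/\delta$.

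\subsection*{Notations}
Points of space-time are written $X=(x,t)$ and $Y=(y,s)$. The open ball with center $x$ and radius $r$ is $B(x,r)$, and $B_r=B(0,r)$. We put $a^+=\max\{a,0\}$.

\subsection*{Organization of this paper}
Section \ref{sec:convex} proves a local comparison between the oscillatory and the effective equation for convex Hamiltonians. Section \ref{sec:cvx} contains the convexification. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Theorems \ref{thm:large} and \ref{thm:opt} in Section \ref{sec:disc}. The Appendix proves the comparison principle in the form we use.

\section{Local comparison for convex Hamiltonians}\label{sec:convex}
We work with $\ep=1$ and treat the two equations together. For $F$ satisfying \As1--\As2, put
\[
O_1=\Om,\quad F^1=F,\qquad\qquad O_0=\R^n,\quad F^0(y,p)=\ol F(p).
\]
An \emph{$F^i$-subsolution} satisfies $w_t+F^i(x,Dw)\le0$ at points with $x\in O_i$. An \emph{$F^i$-supersolution} satisfies the opposite inequality at points with $x\in\ol O_i$, minima being taken relative to $\ol O_i$. An \emph{$F^1$-corrector} is a solution of \eqref{eq:cell} for $F$ with minimum $0$, extended to $\R^n$ with the same bounds and Lipschitz constant. The \emph{$F^0$-corrector} is $0$. In Sections \ref{sec:convex}--\ref{sec:large}, $\{i,j\}=\{0,1\}$.

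\begin{lem}\label{lem:comp}
Let $B$ be a ball and let $V,U$ be Lipschitz on $Q=(\ol O_i\cap\ol B)\times[t_1,t_2]$, with $V\le U$ where $t=t_1$ or $x\in\partial B$. If $V$ is an $F^i$-subsolution and $U$ an $F^i$-supersolution on $\{V>U,\ t<t_2\}$, then $V\le U$ on $Q$. The same holds with $B=\R^n$.
\end{lem}

Given $\Lambda\ge1$ and $f\in C(\R^n\times\ol B_\rho)$ periodic in $y$, define
\[
L_f(y,v)=\max_{|q|\le\rho}\{q\cdot v-f(y,q)\},\qquad G_f(y,p)=\max_{|v|\le\Lambda}\{p\cdot v-L_f(y,v)\}.
\]
Then $G_f$ satisfies \As1--\As2, and both $G_f$ and $\ol G_f$ are convex and $\Lambda$-Lipschitz in $p$. If $f^{**}(y,\cdot)$ is the convex envelope of $f(y,\cdot)$ on $\ol B_\rho$, the minimax theorem gives
\begin{equation}\label{eq:Gf}
G_f(y,p)=\min_{|q|\le\rho}\{f^{**}(y,q)+\Lambda|p-q|\}.
\end{equation}
In the rest of this section $G=G_f$, $L=L_f$, and $|L|\le K$ on $\ol\Om\times\ol B_\Lambda$. Constants $C$ depend only on $n,\Om,\Lambda,K$, and $\Gamma=3\Lambda+\sqrt n+1$. Recall that for convex Hamiltonians, Lipschitz a.e.\ subsolutions are viscosity subsolutions, and so are infima of equi-Lipschitz families of subsolutions (see \cite[Chapter 2]{Tr}).

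\begin{lem}[Burago \cite{Bu}; see also \cite{TY}]\label{lem:burago}
If $\xi:[0,T]\to\R^d$ is continuous, there are at most $(d+1)/2$ nonoverlapping intervals $[a_l,b_l]\subset[0,T]$ with $\sum_l(\xi(b_l)-\xi(a_l))=\frac12(\xi(T)-\xi(0))$.
\end{lem}

The next lemma is a local form of the metric estimates of \cite{TY,HJMT}, and its proof uses their curve surgery.

\begin{lem}\label{lem:transfer}
Let $\tau\ge1$, let $I=[t_1,t_0]$ with $0<t_0-t_1\le\tau$, and let $x_0,y_0\in\R^n$. Suppose that $Z$ is $K$-Lipschitz on $\R^n\times I$ and is a $G^i$-subsolution in $B(x_0,\Gamma\tau)\times(t_1,t_0)$. Then there is a Lipschitz $G^j$-subsolution $Z'$, defined on $\ol O_j\times\R$, such that
\[
|Z'(y_0+z,t)-Z(x_0+z,t)|\le C\qquad\text{if }|z|\le2\Lambda\tau,\ t\in I,\ y_0+z\in\ol O_j .
\]
\end{lem}

\begin{proof}
Let $Q=\ol B(x_0,2\Lambda\tau)\times I$ and $X_*=(x_0-y_0,0)$.

\smallskip\noindent{\bf Case 1: $i=0$.} The space-time gradient of $Z$ lies a.e.\ in $Q$ in the compact convex set
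\[
\mathcal K=\{P=(p,q):\ |P|\le K,\ q+\ol G(p)\le0\}.
\]
Hence $Z(X)-Z(Y)\le\max_{P\in\mathcal K}P\cdot(X-Y)$ for $X,Y\in Q$. Since $G\ge\Lambda|p|-K$ on $\ol\Om$, the $G^1$-correctors $v_p$ with $(p,q)\in\mathcal K$ satisfy $0\le v_p\le C$ and $\Lip(v_p)\le C$. The function
\[
Z'(X)=\inf_{Y\in Q}\ \sup_{P=(p,q)\in\mathcal K}\{Z(Y)+P\cdot(X+X_*-Y)+v_p(x)\}
\]
is a $G^1$-subsolution, and $0\le Z'(X)-Z(X+X_*)\le C$ when $X+X_*\in Q$.

\smallskip\noindent{\bf Case 2: $i=1$.} By a path we mean a piecewise affine $\gamma:[0,T]\to\Om$ with $|\dot\gamma|\le\Lambda$. Its increment is
\[
\Big(\gamma(T)-\gamma(0),\ T,\ \int_0^TL(\gamma,\dot\gamma)\,ds\Big)\in\R^{n+2}.
\]
Fix $y_*\in\Om$, and let $S$ be the set of increments of paths with both ends in $y_*+\Z^n$. By periodicity, $S+S\subset S$. Any path can be prolonged to $y_*+\Z^n$ at both ends in bounded time, so every increment lies within $C$ of $S$. By Lemma \ref{lem:burago}, half of an increment is a sum of at most $(n+3)/2$ increments. Hence $\operatorname{dist}(\zeta/2,S)\le C$ for $\zeta\in S$. By induction on $k$, every point of $S_\infty=\bigcup_{k\ge0}2^{-k}S$ lies within $2C$ of $S$.

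With $N=K(\Lambda+3)$, define
\[
\sigma(X)=\inf\{a+N|X-(\xi,T)|:\ (\xi,T,a)\in S_\infty\},\qquad X\in\R^{n+1}.
\]
Since $a\ge-KT$, we have $\sigma(0)=0$, and $\sigma$ is $N$-Lipschitz. It is sublinear, because $S_\infty$ is closed under sums and under multiplication by positive dyadic rationals.

We claim that $\sigma$ is a $G^0$-subsolution. Let $(p,q)$ be its gradient at some point. By sublinearity, $p\cdot\xi+qT\le\sigma(\xi,T)\le a$ for $(\xi,T,a)\in S$. For $y\in\Om$, let $w(y)$ be the infimum of $a-p\cdot\xi-qT$ over the increments of paths from $y_*+\Z^n$ to $y$. This function is finite and periodic. For $|v|\le\Lambda$ and small $h>0$,
\[
w(y)-w(y-hv)\le\int_0^hL(y-sv,v)\,ds-h\,p\cdot v-hq .
\]
Thus $w$ is Lipschitz and $G(y,p+Dw)\le-q$ a.e.\ in $\Om$. By \eqref{eq:char}, $q+\ol G(p)\le0$, as claimed.

Next let $X=(x,t)$ and $Y=(y,s)$ be in $Q$. Let $\gamma$ have increment $(\xi,T,a)\in S$, and translate it by a lattice vector so that $|\gamma(0)-y|\le\sqrt n$. Put $e=|X-Y-(\xi,T)|$ and $h=\min\{T,(t-s)^+\}$, so that $T-h\le e$. The set $\gamma([0,h])$ lies in $\Om\cap B(x_0,\Gamma\tau)$. Mollifying $Z$ and using the convexity of $G$, we get
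\[
Z(\gamma(h),s+h)-Z(\gamma(0),s)\le\int_0^hL(\gamma,\dot\gamma)\le a+Ke .
\]
Also $|X-(\gamma(h),s+h)|\le\sqrt n+(\Lambda+2)e$. Therefore $Z(X)-Z(Y)\le a+Ne+2K\sqrt n$. Since $S_\infty$ lies within $2C$ of $S$, it follows that $Z(X)-Z(Y)\le\sigma(X-Y)+C$. So
\[
Z'(X)=\inf_{Y\in Q}\{Z(Y)+\sigma(X+X_*-Y)\}
\]
has the required properties.
\end{proof}

\begin{prop}\label{prop:cross}
In the setting of Lemma \ref{lem:transfer}, let $y_0\in\ol O_j$, let $W$ be Lipschitz on $\R^n\times I$, and put
\[
d(z,t)=Z(x_0+z,t)-W(y_0+z,t),\qquad|z|\le2\Lambda\tau,\ t\in I.
\]
Suppose that $d(\cdot,t_1)\le0$, and that $W$ is a $G^j$-supersolution at each $(y_0+z,t)\in\ol O_j\times(t_1,t_0)$ with $d(z,t)>0$. Then $d(0,t_0)\le C$.
\end{prop}

\begin{proof}
Subtract a constant from $Z'$ so that $-C\le Z'(y_0+z,t)-Z(x_0+z,t)\le0$. Let
\[
\psi(y,t)=N\big((|y-y_0|-\Lambda(t_0-t))^+\big)^2 .
\]
Since $\psi_t=\Lambda|D\psi|$, the function $W+\psi$ is a supersolution wherever $Z'>W+\psi$. We have $Z'\le W+\psi$ at $t=t_1$, and also on $|y-y_0|=2\Lambda\tau$ if $N$ is large. Lemma \ref{lem:comp} gives $Z'(y_0,t_0)\le W(y_0,t_0)$.
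\end{proof}

\section{Convexification at an energy level}\label{sec:cvx}
In this section $H$ is $\Lambda$-Lipschitz in $p\in\R^n$, with $\Lambda\ge1$, and
\begin{equation}\label{eq:eta}
\omega_2(\delta)<\eta\le\delta/64,\qquad\kappa=256\,\eta/\delta^2 .
\end{equation}
Convexifying a function by an exponential is classical, see \cite{Av}. We need an approximate version that uses the defect at one scale only.

\begin{lem}\label{lem:exp}
The convex envelope of $e^{\kappa H(y,\cdot)}$ on $\ol B_\rho$ is at least $e^{\kappa(H(y,\cdot)-3n\eta)}$.
\end{lem}

\begin{proof}
Let $q_0,q_1\in\ol B_\rho$ and $h(\theta)=H(y,(1-\theta)q_0+\theta q_1)$ for $\theta\in[0,1]$. First observe that
\begin{equation}\label{eq:mid}
h(\theta\pm d)\le a_\pm\ \text{ and }\ |a_+-a_-|\le\delta\quad\Longrightarrow\quad h(\theta)\le\tfrac12(a_++a_-)+\eta .
\end{equation}
Indeed, suppose that $h(\theta)$ lies above the line through the points $(\theta\pm d,a_\pm)$. Take the largest interval around $\theta$ on which $h$ lies strictly above that line, and apply the definition of $\omega_2$ to its endpoints.

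Let $l$ be the affine function with $l=e^{\kappa h}$ at $0$ and $1$, and let $\psi=\kappa^{-1}\log l$. We claim that $h\le\psi+3\eta$. If not, $h-\psi$ has a maximum $M>3\eta$ at some $\theta\in(0,1)$. Put $x=\kappa\delta/8\le\frac12$. Let $d$ be the largest number such that $[\theta-d,\theta+d]\subset[0,1]$ and $|l(\theta\pm d)/l(\theta)-1|\le x$. The numbers $a_\pm=\psi(\theta\pm d)+M$ satisfy $h(\theta\pm d)\le a_\pm$ and $|a_+-a_-|\le\delta/2$.

If $|l(\theta\pm d)/l(\theta)-1|=x$, then
\[
\tfrac12(a_++a_-)=h(\theta)+\frac{\log(1-x^2)}{2\kappa}\le h(\theta)-2\eta,
\]
contradicting \eqref{eq:mid}. Otherwise one of $\theta\pm d$ is $0$ or $1$. There $h=\psi$, so the corresponding $a_\pm$ may be lowered by $3\eta$. By concavity of $\psi$, \eqref{eq:mid} then gives $h(\theta)\le h(\theta)-\frac32\eta+\eta$, again a contradiction.

Thus $e^{\kappa H(y,\cdot)}$ satisfies the two-point convexity inequality up to the factor $e^{3\kappa\eta}$. Iterating $n$ times and using Carath\'eodory's theorem completes the proof.
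\end{proof}

Fix $\mu_0$ with $|\mu_0|\le E+1$, and set
\begin{equation}\label{eq:G}
\Phi(\mu)=\mu_0+\kappa^{-1}\big(e^{\kappa(\mu-\mu_0)}-1\big),\qquad G=G_{\Phi(H)} .
\end{equation}

\begin{lem}\label{lem:major}
For $i=0,1$ we have $G^i\ge H^i-3n\eta$. If $\mu\le\min\{E+1,\mu_0+1/\kappa\}$, then
\begin{equation}\label{eq:touch}
H^i(y,p)\le\mu\quad\Longrightarrow\quad G^i(y,p)\le\Phi(\mu)\le\mu+\kappa(\mu-\mu_0)^2 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:char} it suffices to take $i=1$. Lemma \ref{lem:exp} gives $\Phi(H)^{**}\ge\Phi(H-3n\eta)\ge H-3n\eta$. The first claim now follows from \eqref{eq:Gf}, since $H$ is $\Lambda$-Lipschitz. If $H(y,p)\le\mu\le E+1$, then $|p|\le\rho$, and so $G(y,p)\le\Phi(\mu)$ by \eqref{eq:Gf}. Finally, $e^x\le1+x+x^2$ for $x\le1$.
\end{proof}

The quadratic term in \eqref{eq:touch} is cancelled exactly by a sup-convolution in time whose coefficient solves the Riccati equation $a'=4\kappa a^2$.

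\begin{lem}\label{lem:conv}
Let $V$ be a Lipschitz function on $\R^n\times[0,\infty)$ that is an $H^i$-subsolution for $t>0$, with $|V_t|\le E$. Let $0<r_*\le\tau$, and let $I=[t_1,t_0]$ with $t_0-\tau\le t_1$ and $r_*<t_1$. For $t\in I$ put
\[
a(t)=\frac1{4\kappa(t_0+\tau-t)},\qquad Z_1(x,t)=\max_{|r|\le r_*}\{V(x,t+r)+\mu_0r-a(t)r^2\}.
\]
Then every maximizer $r$ satisfies $a(t)|r|\le2E+1$, and $\Lip(Z_1)\le\Lip(V)+3E+1$. Moreover, $Z_1$ is a $G^i$-subsolution at each point of $O_i\times(t_1,t_0)$ that has a maximizer with $|r|<r_*$.
\end{lem}

\begin{proof}
Comparison with $r=0$ gives the first claim. Since $4\kappa a(t')|r|\le1$ for $t'\in I$, a maximizer $r$ at $(x,t)$ satisfies
\[
|a(t)-a(t')|r^2=4\kappa a(t)a(t')r^2|t-t'|\le(2E+1)|t-t'| .
\]
This gives the Lipschitz bound.

Let $Z_1-\varphi$ have a local maximum at $(x,t)$, with a maximizer $|r|<r_*$. Then
\[
(x',t',r')\mapsto V(x',t'+r')+\mu_0r'-a(t')r'^2-\varphi(x',t')
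\]
has a local maximum at $(x,t,r)$. Put $\mu=\mu_0-2a(t)r$, so that $|\mu-\mu_0|\le1/(2\kappa)$. Freezing $t'=t$ shows that $(D\varphi,-\mu)$ is a supergradient of $V$ at $(x,t+r)$. Hence $|\mu|\le E$ and $H^i(x,D\varphi)\le\mu$. Freezing instead $x'$ and $t'+r'$, and differentiating in $t'$, gives
\[
\varphi_t=-\mu-a'(t)r^2=-\mu-\kappa(\mu-\mu_0)^2 .
\]
By \eqref{eq:touch}, $\varphi_t+G^i(x,D\varphi)\le0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
The scaling $w\mapsto\ep^{-1}w(\ep x,\ep t)$ preserves $H$ and $\Lip(g)$, so we may take $\ep=1$. Put $\beta_0=\beta(\sqrt n)$. Extend $u^1$ to $\R^n\times[0,\infty)$ by $\inf_{z\in\ol\Om}\{u^1(z,t)+C_\Om\rho|x-z|\}$, which preserves \eqref{eq:lip}. Write $u^0=u$, $V=u^i$ and $U=u^j$. It suffices to bound $V-U$ from above for both choices of $i$.

For $x\in\R^n$ there is $y\in\partial\Om$ with $|y-x|\le\sqrt n$ and $b(x,y)=\ol b(x)$. Then $u^1(y,t)\le b(y,y)\le\ol b(x)+\beta_0$. Since also $u\le\ol b$, we have
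\begin{equation}\label{eq:below}
V\le\ol b+\beta_0+C_0\quad\text{on }\R^n\times[0,\infty),\qquad C_0=C_\Om\rho\sqrt n .
\end{equation}
Together with \eqref{eq:lip} and the initial condition, this gives
\begin{align}
V(x,t)-U(y,s)&\le C(1+t+s+|x-y|),\label{eq:init}\\
V(x,t)-U(y,s)&\le\beta_0+C(1+|x-y|)\qquad\text{if }U(y,s)\ge\ol b(y).\label{eq:obst}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\omega_1$ and $\omega_2$ are nondecreasing, we may assume $\delta\le\delta_0$ for a small constant $\delta_0$. Put $R=\delta^{-2}$. We shall choose two large constants, first $A$ and then $C_*$. The constants $C$ and $C_1$ below are independent of $A$, $C_*$, $\delta$, and of the parameters $T,\lambda,\eta$.

\smallskip\noindent{\bf Step 1. Doubling the variables.} Given $T,\lambda>0$, let $M$ be the supremum of
\[
\Psi(X,Y)=V(X)-U(Y)-\frac{|X-Y|^2}{2R}-\lambda s
\]
over $X\in\R^n\times[0,\infty)$ and $Y=(y,s)\in\R^n\times[0,T]$. It is finite by \eqref{eq:init}. If $M\le C_*R+\beta_0$, then
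\begin{equation}\label{eq:goal}
V(\cdot,T)-U(\cdot,T)\le C_*R+\lambda T+\beta_0 .
\end{equation}
So we suppose that $M>C_*R+\beta_0$, and derive a contradiction for suitable $\lambda$.

Choose $X_0=(x_0,t_0)$ and $Y_0=(y_0,s_0)$ with $\Psi(X_0,Y_0)\ge M-1$. Comparison with $\Psi(Y_0,Y_0)$ gives $|X_0-Y_0|\le CR$. After translating $x_0$ and $y_0$ by a common vector of length at most $\sqrt n$, we have $x_0\in O_i$, $y_0\in O_j$ and $\Psi(X_0,Y_0)\ge M-C$. Put
\[
P_0=(p_0,-\mu_0)=(X_0-Y_0)/R,\qquad\Delta=V(X_0)-U(Y_0).
\]
Then $|P_0|\le C$ and
\begin{equation}\label{eq:Delta}
\Delta\ge(C_*-C)R+\beta_0+\lambda s_0 .
\end{equation}
By \eqref{eq:init}, $t_0,s_0\ge4R$ if $C_*$ is large. For $\xi,\zeta\in\R^{n+1}$ with $\xi_{n+1}\ge-t_0$ and $-s_0\le\zeta_{n+1}\le0$, the inequality $\Psi\le M$ gives
\begin{equation}\label{eq:star}
V(X_0+\xi)-U(Y_0+\zeta)-\Delta\le C+\lambda\zeta_{n+1}+P_0\cdot(\xi-\zeta)+\frac{|\xi-\zeta|^2}{2R}.
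\end{equation}
Taking $\zeta=0$ and $\xi=(0,\pm\sqrt R)$ shows that $|\mu_0|\le E+C\delta$.

\smallskip\noindent{\bf Step 2. Proof of (i).} Let $v^i,v^j$ be the $H^i$- and $H^j$-correctors for $p_0$. Their values and Lipschitz constants are at most $C$. Consider
\begin{align*}
\varphi^+(X)&=V(X_0)+P_0\cdot(X-X_0)+\frac{|X-X_0|^2}R+v^i(x)-\max v^i-1,\\
\varphi^-(Y)&=U(Y_0)+P_0\cdot(Y-Y_0)-\lambda(s-s_0)-\frac{|Y-Y_0|^2}R+v^j(y)+1
\end{align*}
on the backward cylinders of radius and height $N\sqrt R$ whose tops are centered at $X_0$ and $Y_0$, respectively. For a large constant $N$, \eqref{eq:star} gives $V\le\varphi^+$ and $\varphi^-\le U$ on the bottoms and sides. We take $\delta_0\le1/N$, so that $N\sqrt R\le R$. By \eqref{eq:obst} and \eqref{eq:Delta}, $U<\ol b$ on the second cylinder if $C_*$ is large.

Now $V(X_0)>\varphi^+(X_0)$ and $\varphi^-(Y_0)>U(Y_0)$. By Lemma \ref{lem:comp}, $\varphi^+$ is not an $H^i$-supersolution and $\varphi^-$ is not an $H^j$-subsolution. The gradients of the quadratic terms are at most $3N\delta$, so
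\begin{equation}\label{eq:level}
\ol H(p_0)\le\mu_0+C\omega_1(\delta),\qquad\ol H(p_0)\ge\mu_0+\lambda-C\omega_1(\delta).
\end{equation}
For $\lambda=C_*\omega_1(\delta)$ and $C_*$ large this is impossible. Hence \eqref{eq:goal} holds, and (i) follows.

\smallskip\noindent{\bf Step 3. The parameters for (ii).} By Section \ref{sec:simp}, after increasing $\Lambda$ by $1$ we may assume that $H$ is $\Lambda$-Lipschitz in $p\in\R^n$. If $\omega_2(\delta)\ge\delta/(2048A)$, then (ii) follows from (i). Otherwise take any $\eta$ with $\omega_2(\delta)<\eta\le\delta/(2048A)$, and set
\[
\lambda=C_*\eta,\qquad\kappa=256\,\eta R,\qquad\tau=\frac1{2048A\eta}.
\]
Then \eqref{eq:eta} holds, and
\begin{equation}\label{eq:par}
\kappa\tau=\frac R{8A},\qquad\kappa\delta\le\frac1{8A},\qquad1\le\delta\tau\le\frac{\tau^2}R,\qquad\lambda\tau=\frac{C_*}{2048A}.
\end{equation}
It suffices to contradict the assumption of Step 1 for this $\lambda$, since we may then let $\eta\downarrow\omega_2(\delta)$ in \eqref{eq:goal}.

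The first inequality in \eqref{eq:level} holds for any $\lambda$, and gives $\ol H(p_0)\le\mu_1:=\mu_0+C_1\delta$. For $\delta_0$ small, $|\mu_0|,|\mu_1|\le E+1$. For $A\ge C_1$ we have $\kappa(\mu_1-\mu_0)\le1$, and hence $\Phi(\mu_1)\le\mu_0+2C_1\delta$.

Let $G$ be given by \eqref{eq:G}. For $y\in\ol\Om$, \eqref{eq:cell} and \eqref{eq:Erho} give $\min_{|q|\le\rho}H(y,q)\le\mu_1$. So $\min_{|q|\le\rho}\Phi(H(y,q))$ lies in $[-E,\Phi(\mu_1)]$. Consequently $|L_{\Phi(H)}|\le C$ on $\ol\Om\times\ol B_\Lambda$, however large $\kappa$ is.

\smallskip\noindent{\bf Step 4. A subsolution of the convex equation.} Put
\[
r_*=\min\{\tau,R\},\qquad t_1=t_0-\min\{\tau,\ s_0,\ t_0-2R\},\qquad I=[t_1,t_0],
\]
and let $Z_1$ be as in Lemma \ref{lem:conv}. By \eqref{eq:par}, $a(t)\ge A/R$ on $I$. So all maximizers satisfy $|r|<R$ once $A>2E+1$. By \eqref{eq:touch} with $\mu=\mu_1$, the function
\[
Z_2(X)=V(X_0)+P_0\cdot(X-X_0)+v^i(x)+2C_1\delta(t_0-t)-\frac{A\tau^2}{2R}
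\]
is a $G^i$-subsolution. Let $Z=\max\{Z_1,Z_2\}$, so that $\Lip(Z)\le C$.

Suppose that a maximizer at $X\in B(x_0,\Gamma\tau)\times I$ has $|r|=r_*$. Then $|r|=\tau$, and \eqref{eq:star} with $\zeta=0$ gives, for $A$ large,
\[
Z_1(X)\le V(X_0)+P_0\cdot(X-X_0)+(C-A)\frac{\tau^2}R<Z_2(X).
\]
By Lemma \ref{lem:conv}, $Z$ is therefore a $G^i$-subsolution in $B(x_0,\Gamma\tau)\times(t_1,t_0)$.

\smallskip\noindent{\bf Step 5. Conclusion.} For $t\in I$ put $s=t+s_0-t_0\in[0,s_0]$ and
\[
W(y,t)=U(y,s)+\Delta+\frac\lambda2(t-t_0)-\frac A4 .
\]
If $C_*\ge6n$, then by Lemma \ref{lem:major} $W$ is a $G^j$-supersolution wherever $U(y,s)<\ol b(y)$. For $|z|\le2\Lambda\tau$, let $d_k(z,t)=Z_k(x_0+z,t)-W(y_0+z,t)$ and $d=\max\{d_1,d_2\}$. Since $Z_1\ge V$, we have $d(0,t_0)\ge A/4$.

Let $\zeta=(z,t-t_0)$. By \eqref{eq:star} with $\xi=0$ and by \eqref{eq:par}, for $A$ large,
\[
d_2\le C\frac{\tau^2}R-\frac{A\tau^2}{2R}+\frac A4\le0 .
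\]
Let $r$ be a maximizer for $Z_1(x_0+z,t)$. We claim that, for $C_*$ large in terms of $A$, $d_1(z,t)\le0$ if $t=t_1$ or if $U(y_0+z,s)\ge\ol b(y_0+z)$.
\begin{itemize}
\item Suppose that $t=t_1=t_0-\tau$. Then \eqref{eq:star} with $\xi=\zeta+(0,r)$ gives
\[
d_1\le C-\frac{\lambda\tau}2+\frac A4=C-\frac{C_*}{4096A}+\frac A4\le0 .
\]
\item Suppose that $t=t_1>t_0-\tau$, or that $U(y_0+z,s)\ge\ol b(y_0+z)$. In the first case $s=0$ or $t=2R$, so $t+r$ and $s$ are both at most $CR$. By \eqref{eq:init} or \eqref{eq:obst}, respectively, $V(x_0+z,t+r)-U(y_0+z,s)\le\beta_0+CR$. Since $|\mu_0r|\le CR$ and $t_0-t\le s_0$, \eqref{eq:Delta} gives
\[
d_1\le\beta_0+CR-\Delta+\frac{\lambda s_0}2+\frac A4\le(C-C_*)R+\frac A4\le0 .
\]
\end{itemize}
Proposition \ref{prop:cross} now applies and gives $A/4\le d(0,t_0)\le C$. This is false for $A$ large, and the proof is complete.
\end{proof}

\begin{rem}
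The boundary data enter only through \eqref{eq:obst}. With that inequality omitted, the same proof gives Theorem \ref{thm:main}, without the term $\beta$, for the state-constraint problem and for the problem without holes.
\end{rem}

\section{Discussions: Large times and Optimality}\label{sec:disc}
\subsection{The rate $\mathcal O(\ep)$ for large times}\label{sec:large}
\begin{proof}[Proof of Theorem \ref{thm:large}]
Take $\ep=1$, let $V,U,\beta_0,C_0$ be as in Section \ref{sec:proof}, and put $N=1+\|g\|_\infty+\|b\|_\infty$. We must show that $V-U\le\beta_0+C$ on $\ol\Om$ at all times $t_0\ge CN$.

Let $f=\max\{\alpha G_0,G_0/\alpha\}$ and $\psi(\mu)=\max\{\alpha^2\mu,\alpha^{-2}\mu\}$. On $\ol B_\rho$, the function $f$ is convex and $\Lambda$-Lipschitz in $p$ for some $\Lambda\ge1$, and $H\le f\le\psi(H)$. By \eqref{eq:Gf} and \eqref{eq:Erho}, $G=G_f$ equals $f$ on $\ol B_\rho$ and exceeds $E+1$ outside this ball. Using \eqref{eq:char}, we get for $\mu\le E+1$ and $k=0,1$
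\begin{equation}\label{eq:sand}
G^k\le\mu\quad\Longrightarrow\quad H^k\le\mu\quad\Longrightarrow\quad G^k\le\psi(\mu).
\end{equation}
Since $|U_t|\le E$, it follows that $U$ is a $G^j$-supersolution where $U<\ol b$.

Let $v^k$ be the $H^k$-corrector for $p=0$, and put $c=\alpha^2|\ol H(0)|$. By \eqref{eq:sand}, $v^i+ct$ is a $G^i$-subsolution. Comparison with $v^j-\max v^j-N$ gives $U\ge-N-C$. We can thus choose $\tau=CN\ge1$ with $v^i+N-c\tau\le U$ everywhere. For $t_0>\alpha^{-2}\tau$ and $t\in[t_0-\tau,t_0]$, define
\[
Z_1(x,t)=\max_{\alpha^2\le\theta\le\alpha^{-2}}V(x,t_0-\theta(t_0-t)).
\]

We claim that $Z_1$ is a $G^i$-subsolution. Let $\varphi$ touch $Z_1$ from above at $(x,t)$, and let the maximum be attained at the time $\hat t=t_0-\hat\theta(t_0-t)$. For every $\theta\in[\alpha^2,\alpha^{-2}]$, all $x'$ near $x$ and all small $h\ge0$,
\[
V(x',\hat t-\theta h)\le Z_1(x',t-h)\le\varphi(x',t-h),
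\]
with equality when $x'=x$ and $h=0$. The subsolution inequality for an evolution equation remains valid at maxima relative to earlier times. Hence $\varphi_t+\theta H^i(x,D\varphi)\le0$ for all such $\theta$, that is, $\varphi_t+\psi(H^i(x,D\varphi))\le0$. Since $|\varphi_t|\le\alpha^{-2}E$, we also have $H^i(x,D\varphi)\le E$. The claim follows from \eqref{eq:sand}.

By convexity of $G$, the function
\[
Z=\min\{Z_1-\beta_0-C_0,\ v^i+N+c(t-t_0)\}
\]
is a $G^i$-subsolution, and $Z\le U$ at $t=t_0-\tau$. By \eqref{eq:below}, $Z\le\ol b$ everywhere and $Z=V-\beta_0-C_0$ at $t=t_0$. Proposition \ref{prop:cross} with $W=U$ and $x_0=y_0\in\ol\Om$ finishes the proof.
\end{proof}

\subsection{Optimality of the rates}
The examples use two parallel layers that carry different Hamiltonians. Separate channels are also used in \cite{Co}. Here the two Hamiltonians have interlaced dips. The effective equation sees only their maximum, which has no dips, while $u^\ep$ profits from the dips in both layers at once. From now on $i\in\{1,2\}$ labels the layers, and $p'=(p_1,\dots,p_{n-1})$.

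\begin{proof}[Proof of Theorem \ref{thm:opt}]
{\bf Step 1. Two layers.} By periodicity, $\Om$ contains a slab $\{y_n\in J\}$, where $J$ is an open interval of length less than $1$. Fix distinct $c_1,c_2\in J$. Choose smooth $1$-periodic functions $\chi,\chi_1,\chi_2$ with values in $[0,1]$ as follows. The function $\chi_i$ equals $1$ near $c_i$ and is supported in a short interval around $c_i$ modulo $1$. The function $\chi$ equals $1$ near $\operatorname{supp}\chi_1$ and $0$ near $\operatorname{supp}\chi_2$. For continuous $H_1(p')$, $H_2(p')$ and a large $N_0$, put
\begin{equation}\label{eq:ex}
H(y,p)=\max\Big\{|p|-N_0,\ \max_{i=1,2}\big[H_i(p')-N_0(1-\chi_i(y_n))\big]\Big\}.
\end{equation}
If $v$ solves \eqref{eq:cell}, then $\max_{y'}v(y',y_n)$ is a subsolution in the slab and depends only on $y_n$. Evaluating at a point of differentiability near $c_i$ gives
\begin{equation}\label{eq:Hlow}
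\ol H(p)\ge\max\{H_1(p'),H_2(p')\}.
\end{equation}

Let $w_i(x',t)$ be $10$-Lipschitz subsolutions of $w_t+H_i(D'w)=0$ for $0<t<T$, with $w_i\le g=b$ and $|w_1-w_2|\le\ep$ for $0\le t\le T$. The function
\[
w=\chi(x_n/\ep)\,w_1+(1-\chi(x_n/\ep))\,w_2
\]
is Lipschitz uniformly in $\ep$, and equals $w_i$ near every point where $\chi_i(x_n/\ep)>0$. So $w$ is a subsolution of \eqref{eq:ep}, provided $N_0$ is large in terms of $\chi$ and of local upper bounds for the $H_i$. By comparison,
\begin{equation}\label{eq:ulow}
u^\ep\ge w_1\qquad\text{on }\{x_n=\ep c_1,\ t\le T\}.
\end{equation}

\smallskip\noindent{\bf Step 2. Interlaced dips.} Fix $\phi\in C_c^\infty((-\frac12,\frac12))$ with $0\le\phi\le1=\phi(0)$. For an integer $N\ge2$, let $l$ run over the integers with $|l|<N$ and $l\equiv i\pmod 2$, and put
\[
f_{i,N}(s)=\sum_l\Big(1-\frac{l^2}{N^2}\Big)\phi(Ns-l),\qquad S_{i,N}=\{l/N\}_l\cup\{-1,1\}.
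\]
The function $f_{i,N}$ takes values in $[0,1]$, is supported in $(-1,1)$, and equals $1-s^2$ on $S_{i,N}$. Moreover $f_{1,N}f_{2,N}=0$, $|f_{i,N}'|\le CN$ and $|f_{i,N}''|\le CN^2$. For $\sigma\ge0$ let
\[
Q_{i,N}(z,\sigma)=\max_{s\in S_{i,N}}\{sz+\sigma(1-s^2)\}.
\]
This differs from the maximum over $[-1,1]$ by at most $\sigma/N^2$, because the latter is attained at $\pm1$ or at a critical point within $1/N$ of $S_{i,N}$. Thus
\begin{equation}\label{eq:Q}
|Q_{1,N}-Q_{2,N}|\le\sigma/N^2,\qquad Q_{i,N}(z,0)=|z|,\qquad Q_{i,N}(0,\sigma)\ge\tfrac34\sigma .
\end{equation}

\smallskip\noindent{\bf Step 3. The Hamiltonian for $n\ge3$.} For $k\ge1$ let $a_k=1/k$ and $\eta_k=c_0m(2^{-k})$, with $c_0>0$ so small that $\eta_k\le(a_k-a_{k+1})^2$ for all $k$. Define
\begin{gather*}
h_{i,k}(s)=s-\eta_kf_{i,2^k}(s),\qquad H_i(p')=2+\sup_{k\ge1}\big\{h_{i,k}\big(p_1+2a_k(p_2-a_k)\big)+a_k^2\big\},\\
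g(x)=|x_1|+\max_{0\le a\le1}(ax_2-a^2).
\end{gather*}
For type (I), the functions $\eta_kf_{i,2^k}$ are uniformly $\gamma$-H\"older, so $\omega_1\le Cm$.

For type (II), $\frac12\le h_{i,k}'\le\frac32$ if $c_0$ is small. Hence $H$ is Lipschitz and quasiconvex, with bounds independent of $m$. To estimate $\omega_2$, consider the following property of a function $F$, for $0<\delta\le1$:
\begin{multline*}
F(p)\le a,\quad F(q)\le a',\quad|a-a'|\le\delta\\
\Longrightarrow\quad F(\theta p+(1-\theta)q)\le\theta a+(1-\theta)a'+m(\delta)\quad\text{for }\theta\in[0,1].
\end{multline*}
It holds for convex functions. It is preserved by suprema, by adding constants and by affine substitutions. It is therefore enough to check it for the increasing bijection $h_{i,k}$. There we may assume $h_{i,k}(p)=a$ and $h_{i,k}(q)=a'$, so that $|p-q|\le2\delta$. The violation of convexity is then at most
\[
C\eta_k\min\{1,4^k\delta^2\}\le Cc_0\,m(\delta),
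\]
by the two monotonicity assumptions on $m$. So $\omega_2\le m$ for a small $c_0$ independent of $m$.

\smallskip\noindent{\bf Step 4. Proof of (i).} Let $\ep\le T\,m(1)$, and let $k\ge1$ be the least integer with $T\,m(2^{-k})\le4^k\ep$. Then $\delta=2^{1-k}$ satisfies $\ep/\delta^2\le T\,m(\delta)$, and so
\begin{equation}\label{eq:Ebound}
\mathcal E(\ep,T)\le2T\,m(\delta)\le8T\eta_k/c_0 .
\end{equation}
When $p_2=a_k$, the term with index $l\ne k$ in the supremum defining $H_i$ is at most $p_1+a_k^2-(a_l-a_k)^2\le p_1+a_k^2-\eta_k$. So $H_i=2+h_{i,k}(p_1)+a_k^2$ there. Consequently
\[
w_i=a_kx_2-a_k^2(1+t)-2t+Q_{i,2^k}(x_1-t,\ t\eta_k)
\]
is a maximum of affine solutions of $w_t+H_i(D'w)=0$. It is nonincreasing in $t$ and at most $g$ at $t=0$. By \eqref{eq:Q}, $|w_1-w_2|\le T\eta_k4^{-k}\le\ep$ for $t\le T$. At the point $x$ with $x_1=T$, $x_2=2a_k(1+T)$ and $x_n=\ep c_1$, \eqref{eq:ulow} gives
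\[
u^\ep(x,T)\ge a_k^2(1+T)-2T+\tfrac34T\eta_k .
\]
On the other hand, $\max_ih_{i,k}(s)=s$. So \eqref{eq:Hlow} gives $u_t+u_{x_1}+2a_ku_{x_2}\le a_k^2-2$, and
\[
u(x,T)\le g\big(x-T(e_1+2a_ke_2)\big)+(a_k^2-2)T=a_k^2(1+T)-2T .
\]
Hence $\err(\ep,T)\ge\frac34T\eta_k$, and (i) follows from \eqref{eq:Ebound}.

\smallskip\noindent{\bf Step 5. Proof of (ii).} This construction works for all $n\ge2$. Let $r_k=4^{-k}$, and for integers $N_k\ge2^k$ put
\[
\delta_k=r_k/N_k,\qquad\eta_k=c_0m(\delta_k),\qquad\ep_k=\eta_k/N_k^2 .
\]
Choose $N_k$ so large that $\varrho(\ep_k)\le32^{-k}$. Let $g=|x_1|$ and
\[
H_i(p_1)=2+p_1-\sum_{k\ge1}\eta_kf_{i,N_k}(p_1/r_k-3).
\]
The summands have disjoint supports, so at most three of them enter any convexity inequality. The bounds on $\omega_1$ and $\omega_2$ therefore follow as in Step 3. The functions
\[
w_i=3r_k(x_1-t)-2t+Q_{i,N_k}\big(r_k(x_1-t),\ t\eta_k\big)
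\]
are maxima of affine solutions, and satisfy the requirements of Step 1 with $\ep=\ep_k$ and $T=1$. By \eqref{eq:Hlow}, $u\le|x_1-t|-2t$. Evaluating at $x_1=t=1$ gives $\err(\ep_k,1)\ge\frac34\eta_k$. Since
\[
\mathcal E(\ep_k,1)\le\ep_k\delta_k^{-2}+m(\delta_k)=(16^k+1/c_0)\,\eta_k,
\]
we obtain \eqref{eq:limsup}.

\smallskip\noindent{\bf Step 6. A Hamiltonian smooth in $p$.} Take the $2$-Lipschitz functions $H_i$ of Step 5 with $m(\delta)=\delta$. Let $z_i$ be smooth and $1$-periodic, with $z_i(c_i)=0$ and $z_i'=\lambda_0$ on $\operatorname{supp}\chi_i$. We take $\lambda_0$ so large that $\chi_i=1$ on $(c_i-2/\lambda_0,c_i+2/\lambda_0)\subset J$. Replace \eqref{eq:ex} by
\[
H(y,p)=\sum_{i=1,2}\chi_i\big[p_n(p_1-z_i)+H_i(z_i)\big]-N_0(1-\chi_1-\chi_2)+\Theta(p),
\]
where $\chi_i,z_i$ are evaluated at $y_n$. Here $\Theta\ge0$ is smooth, vanishes on $B_{N_0}$ and equals $|p|^4$ for large $|p|$.

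If $|p_1|\le1$, we argue as for \eqref{eq:Hlow} and let $y_n$ tend to $c_i+p_1/\lambda_0$, where $z_i=p_1$. This gives $\ol H(p)\ge H_i(p_1)$. By comparison with its translates, $u$ is $1$-Lipschitz in $x$. So again $u\le|x_1-t|-2t$.

To each affine piece of $w_i$, with slope $p_1\in[0,1]$, add the nonpositive function
\[
\frac{2\ep}{\lambda_0}\big(|z_i(x_n/\ep)-p_1|-\max|z_i|-1\big).
\]
Where $\chi_i>0$, the bracket in $H$ evaluated on this piece equals $H_i(z_i)-2|z_i-p_1|\le H_i(p_1)$. The new $w_i$ differ from the old ones by at most $C\ep$, so $w$ is still Lipschitz uniformly in $k$. Hence $w$ is a subsolution for $N_0$ large. We get $\err(\ep_k,1)\ge\frac34\eta_k-C\ep_k$, and \eqref{eq:limsup} follows as before.
\end{proof}

\begin{rem}
The waiting time in Theorem \ref{thm:large} cannot be dropped. Let $H$ be as in Step 3 with $m(\delta)=\delta$, and let $H_0$ be the convex Hamiltonian obtained by setting all $\eta_k=0$. Then $\max\{H,4\}=\max\{H_0,4\}$ and $H(y,0)\le2$. So $H-5$ satisfies \As5 with $G_0=H_0-5$, and its effective Hamiltonian is negative at $0$. Truncate $g$ at a large height, and let $b$ be a constant so large that $u^\ep<b$ for $t\le1$. By finite speed of propagation, Step 4 still gives $\err(\ep,1)\ge c\ep^{1/3}$ for $\ep\le1$.
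\end{rem}

\begin{rem}
The term $\beta(\sqrt n\,\ep)$ is also needed, as was observed for obstacle problems in \cite{SY}. Let $0\in\Om$, $H=|p|-1$, $g=0$ and $b=\min\{\beta(|x|),1\}$ with $\beta$ concave. Then $u(0,1)\le0$. With $d=\operatorname{dist}(0,\partial\Om)$, the function $\min\{t,\beta(d\ep),1\}$ is a subsolution of \eqref{eq:ep}. Hence $\err(\ep,1)\ge\beta(d\ep)$ for small $\ep$.
\end{rem}

\appendix
\section{The comparison principle}
\begin{proof}[Proof of Lemma \ref{lem:comp}]
We follow Soner \cite{So}. If the conclusion fails, then for some $a>0$ the function $V-U-a/(t_2-t)$ has a positive maximum at a point $\hat X=(\hat x,\hat t)$ with $\hat x\in B$ and $t_1<\hat t<t_2$. Since $\partial\Om$ is $C^1$, there are $e\in\R^n$ and $c>0$ such that $B(y+he,ch)\subset O_i$ for $y\in\ol O_i\cap B(\hat x,c)$ and $0<h<c$. Put $\hat e=(e,0)$, and let $(X,Y)$ maximize
\[
V(X)-U(Y)-\frac a{t_2-t}-\Big|\frac{X-Y}h-\hat e\Big|^2-|Y-\hat X|^2
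\]
over $Q\times Q$. Comparison with $(\hat X+h\hat e,\hat X)$ gives
\[
\Big|\frac{X-Y}h-\hat e\Big|^2+|Y-\hat X|^2\le C(h+|X-Y|),
\]
so the left side tends to $0$ as $h\to0$. For small $h$ we thus have $x\in O_i$, and both $X$ and $Y$ lie in $\{V>U,\ t<t_2\}$. With $(p,q)=\frac2h\big(\frac{X-Y}h-\hat e\big)$, we have $|p|\le\Lip(V)$ and
\[
\frac a{(t_2-t)^2}+q+F^i(x,p)\le0\le q-2(s-\hat t)+F^i\big(y,p-2(y-\hat x)\big).
\]
Letting $h\to0$ gives $a\le0$, a contradiction.

If $B=\R^n$, then $V-U$ is bounded above. Since $V$ is Lipschitz, $V-a\sqrt{1+|x|^2}-o(1)(t-t_1)$ satisfies the subsolution hypothesis for a suitable $o(1)\to0$ as $a\to0$. Apply the first part to it on large balls, and let $a\to0$.
\end{proof}

\begin{thebibliography}{HJMT}
\bibitem[Al]{Al} O. Alvarez, Homogenization of Hamilton--Jacobi equations in perforated sets, \emph{J. Differential Equations} 159 (1999).
\bibitem[Av]{Av} M. Avriel, $r$-convex functions, \emph{Math. Programming} 2 (1972).
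\bibitem[Bu]{Bu} D. Burago, Periodic metrics, \emph{Adv. Soviet Math.} 9 (1992), 205--210.
\bibitem[CI]{CI} I. Capuzzo-Dolcetta and H. Ishii, On the rate of convergence in homogenization of Hamilton--Jacobi equations, \emph{Indiana Univ. Math. J.} 50 (2001).
\bibitem[CL]{CL} I. Capuzzo-Dolcetta and P.-L. Lions, Hamilton--Jacobi equations with state constraints, \emph{Trans. Amer. Math. Soc.} 318 (1990).
\bibitem[Co]{Co} W. Cooperman, Slow periodic homogenization for Hamilton--Jacobi equations, arXiv:2302.01879.
\bibitem[HJMT]{HJMT} Y. Han, W. Jing, H. Mitake and H. V. Tran, Quantitative homogenization of state-constraint Hamilton--Jacobi equations on perforated domains and applications, arXiv:2405.01408.
\bibitem[HT]{HT} Y. Han and S. Tu, Quantitative homogenization of Hamilton--Jacobi equations on perforated domains with Dirichlet boundary conditions, arXiv:2510.27099.
\bibitem[HI]{HI} K. Horie and H. Ishii, Homogenization of Hamilton--Jacobi equations on domains with small scale periodic structure, \emph{Indiana Univ. Math. J.} 47 (1998).
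\bibitem[Is]{Is} H. Ishii, A boundary value problem of the Dirichlet type for Hamilton--Jacobi equations, \emph{Ann. Scuola Norm. Sup. Pisa} 16 (1989).
\bibitem[JSTY]{JSTY} \emph{Optimal convergence rates in periodic homogenization of nonconvex Hamilton--Jacobi equations}, preprint (2026), as cited in \cite{LWZ}.
\bibitem[LPV]{LPV} P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan, Homogenization of Hamilton--Jacobi equations, unpublished manuscript (1987).
\bibitem[LWZ]{LWZ} G. Liu, Z. Wang and J. Zhang, Convergence rate of periodic homogenization for Hamilton--Jacobi equations with supercritical viscosity, arXiv:2611.20638.
\bibitem[MN]{MN} H. Mitake and P. Ni, Quantitative homogenization of convex Hamilton--Jacobi equations with Neumann type boundary conditions, arXiv:2501.12013.
\bibitem[MTY]{MTY} H. Mitake, H. V. Tran and Y. Yu, Rate of convergence in periodic homogenization of Hamilton--Jacobi equations: the convex setting, arXiv:1801.00391.
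\bibitem[SY]{SY} T. Sato and J. Ye, Quantitative homogenization for obstacle problems of convex Hamilton--Jacobi equations, arXiv:2608.23951.
\bibitem[So]{So} H. M. Soner, Optimal control with state-space constraint I, \emph{SIAM J. Control Optim.} 24 (1986).
\bibitem[Tr]{Tr} H. V. Tran, \emph{Hamilton--Jacobi Equations: Theory and Applications}, Grad. Stud. Math. 213, Amer. Math. Soc., 2021.
\bibitem[TY]{TY} H. V. Tran and Y. Yu, Optimal convergence rate for periodic homogenization of convex Hamilton--Jacobi equations, \emph{Indiana Univ. Math. J.} (2025).
\end{thebibliography}

\end{document}
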